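\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Reducts of vector spaces over prime fields]{Reducts of countable vector spaces over prime fields:\\ a short proof of finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\0}{\mathbf{0}}
\newcommand{\F}[1]{\mathbb{F}_{#1}}
\newcommand{\spn}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
Bodor, Pinsker, Schiffer and Szab\'o showed that the automorphism group of a countable vector space over a prime field of odd order has only finitely many closed supergroups. We give a short elementary proof, which also recovers their description of these groups. It rests on one lemma about algebraic closure, one commutator, and one count modulo $p$.
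\end{abstract}
\maketitle

\section{Introduction}\label{sect:intro}

A vector space carries several weaker structures: one may remember only its affine lines, or only which vectors are multiples of each other, or nothing but its zero vector. These are examples of \emph{first-order reducts}, that is, of structures on the same domain whose relations are first-order definable in the original one. Two reducts are usually identified if each is definable in the other. For a countable $\omega$-categorical structure, such as a countable vector space over a finite field, counting the reducts is then the same as counting the closed permutation groups which contain the automorphism group; see~\cite{Hodges}.

There are finitely many such groups for the order of the rationals~\cite{Cameron} and for the random graph~\cite{Thomas}. Thomas conjectured this for all countable homogeneous structures in a finite relational signature, but a counterexample has recently been given~\cite{CFKP}. Vector spaces lie outside the scope of that conjecture and display both kinds of behaviour. The space of countably infinite dimension over $\F2$ has four reducts~\cite{BKS}, whereas over any finite field there are infinitely many once a non-zero vector is named~\cite{BCS}. Prime fields of odd order were settled by Bodor, Pinsker, Schiffer and Szab\'o~\cite{BPSS}; see also the thesis~\cite{Schiffer}. This article gives a new proof of their theorem.

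\begin{theorem}[\cite{BPSS}]\label{thm:main}
If $p$ is an odd prime and $V$ is a countable vector space over $\F p$, then only finitely many closed subgroups of $\Sym(V)$ contain $\Aut(V)$.
\end{theorem}

The argument of~\cite{BPSS}, the only earlier one we know of, has three long parts, and we replace each of them.
\begin{itemize}
\item The geometry preserved by a supergroup is found there by an induction which compresses tuples into small subspaces, followed by a further analysis of the groups moving $\0$. Here both are replaced by Lemma~\ref{lem:line}.
\item Permutations of the blocks of a supergroup are lifted there by constructing infinite cycles. Here a single commutator suffices (Lemma~\ref{lem:move}).
\item The kernel of the action on the blocks is determined there in two cases, the harder of which needs an extremal argument with commutators and Singer cycles. Here there is one case, and the reason for finiteness is that $p$ does not divide $(p-1)!$ (Lemma~\ref{lem:coprime}).
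\end{itemize}

From~\cite{BPSS} we retain the form of the answer, including the invariants $\Gamma$, $N$ and $H$. The observation in Lemma~\ref{lem:acl}\,(1), the idea of sweeping out a line by repeating one translation, and the recognition of affine lines as algebraic closures also appear there. Lemma~\ref{lem:acl}\,(3) is the usual exchange property of strongly minimal sets, and the count in Lemma~\ref{lem:coprime} is the elementary $p$-group case of Glauberman's lemma on coprime actions~\cite{Glauberman}. Splitting results related to Proposition~\ref{prop:deg} were proved by Bodirsky and Bodor~\cite{BB}. The three geometries which occur are those in the classification of $\omega$-categorical strictly minimal sets~\cite{CHL,Zilber}, and related maximality theorems can be found in~\cite{BR,KS}. None of these results is assumed below. The only theorems which our proof quotes are the fundamental theorems of projective and affine geometry, which are used in~\cite{BPSS} as well.

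Section~\ref{sect:prelims} contains the notation and the lemma on algebraic closure. Groups which fix $\0$ are treated in Section~\ref{sect:fix0}, and the others in Section~\ref{sect:move0}. Table~\ref{tab:summary} collects the outcome.

\section{Preliminaries}\label{sect:prelims}

\subsection{Groups and vector spaces}
Permutations act on the right: $v^g$ is the image of $v$ under $g$, and $gh$ means first $g$, then $h$. The pointwise stabilizer of a set $S$ in a group $G$ is $G_S$. A group $G\leq\Sym(V)$ is \emph{closed} if it contains every permutation which agrees on each finite set with some element of $G$. Theorem~\ref{thm:main} is trivial for finite $V$, so we adopt the following convention.

\begin{center}\fbox{\begin{minipage}{.9\linewidth}
From now on $p$ is an odd prime, $V$ is a vector space of countably infinite dimension over $\F p$, and $G$ is a closed group with $\Aut(V)\leq G\leq\Sym(V)$.
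\end{minipage}}\end{center}

We write $\spn S$ for the span of $S$, and $\Aff(x,y)=\{x+\mu(y-x):\mu\in\F p\}$ for the \emph{affine line} through distinct vectors $x,y$. The word \emph{independent} always refers to linear independence. The group $\AGL(V)$ is generated by $\Aut(V)$ and the translations. A \emph{projective line} is the set of one-dimensional subspaces of a two-dimensional subspace.

\begin{theorem}[Fundamental theorems of projective and affine geometry]\label{thm:fund}\leavevmode
\begin{enumerate}
\item A permutation of the one-dimensional subspaces of $V$ which permutes the projective lines is induced by an element of $\Aut(V)$.
\item A permutation of $V$ which permutes the affine lines belongs to $\AGL(V)$.
\end{enumerate}
\end{theorem}

In finite dimension at least $3$ these are~\cite[Theorem~2.26]{Artin} and~\cite[Theorem~2.6.3]{Berger}, since semilinear maps over $\F p$ are linear. They pass to $V$ along an increasing chain of finite subspaces, because the linear map in (1) is unique up to a scalar.

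\subsection{Algebraic closure}
For finite $S\subseteq V$, the \emph{algebraic closure} $\acl(S)$ is the set of vectors whose $G_S$-orbit is finite. We abbreviate $\acl(S\cup\{a\})$ to $\acl(S,a)$, and so on. Clearly $S\subseteq\acl(S)$, and $\acl(S^g)=\acl(S)^g$ for $g\in G$. If a finite set $T$ is contained in $\acl(S)$, then $G_{S\cup T}$ has finite index in $G_S$, and so $\acl(T)\subseteq\acl(S)$. These facts will be used without comment.

\begin{lemma}\label{lem:acl}
Let $S\subseteq V$ be finite.
\begin{enumerate}
\item $\acl(S)\subseteq\spn S$, and $G_S$ is transitive on $V\setminus\acl(S)$.
\item If $x_i\notin\acl(S,x_1,\dots,x_{i-1})$ for $i=1,\dots,n$, then some element of $G_S$ maps $(x_1,\dots,x_n)$ to a tuple which is independent modulo $\spn S$.
\item If $v\in\acl(S,a)\setminus\acl(S)$, then $a\in\acl(S,v)$.
\item If $v\in\acl(S,a)$ and $a\notin\spn{S,v}$, then $v\in\acl(S)$.
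\end{enumerate}
\end{lemma}

\begin{proof}
The group $\Aut(V)_S$ is transitive on the cofinite set $V\setminus\spn S$. Hence $G_S$ has exactly one infinite orbit, and this orbit contains $V\setminus\spn S$. This proves (1). For (2), use (1) to move each entry in turn out of the span of $S$ and the earlier entries, keeping those fixed. If (3) failed, then (2) applied to $(v,a)$ would give $g\in G_S$ with $v^g\notin\spn{S,a^g}$, although $v^g\in\acl(S,a^g)$. This contradicts (1). Finally, (4) follows from (3) and (1).
\end{proof}

We refer to an application of (4) as \emph{deleting} $a$.

\begin{definition}
The group $G$ is \emph{degenerate} if $\acl(S)=\bigcup_{s\in S}\acl(s)$ for every non-empty finite $S\subseteq V$.
\end{definition}

\begin{lemma}\label{lem:line}
If $G$ is not degenerate, then $\Aff(y,z)\subseteq\acl(y,z)$ for all independent $y,z\in V$.
\end{lemma}

\begin{proof}
Since $\Aut(V)\leq G$, if a linear combination of one independent tuple lies in the algebraic closure of that tuple, then the same holds, with the same coefficients, for every independent tuple of that length.

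Choose a non-empty set $S$ of least size for which there is some $v\in\acl(S)\setminus\bigcup_{s\in S}\acl(s)$. Then $|S|\geq2$, and $v\notin\acl(S\setminus\{s\})$ for every $s\in S$. Consequently no $s\in S$ lies in $\acl(S\setminus\{s\})$, and by Lemma~\ref{lem:acl}\,(2) we may assume that $S$ is independent. Pick distinct $x,y\in S$, put $R:=S\setminus\{x,y\}$, and write
\[
v=\alpha x+\beta y+r\qquad\text{with } r\in\spn R .
\]
Both $\alpha$ and $\beta$ are non-zero, as otherwise we could delete $x$ or $y$. By Lemma~\ref{lem:acl}\,(3) we have $x\in\acl(R,y,v)$. Thus for $z\notin\spn S$,
\[
v+\beta(z-y)=\alpha x+\beta z+r\in\acl(R,x,z)\subseteq\acl(R,v,y,z).
\]
The set $R\cup\{v,y,z\}$ is independent, so we can delete the elements of $R$ one by one, obtaining $v+\beta(z-y)\in\acl(v,y,z)$. This now holds for every independent triple $(v,y,z)$. The triple $(v+\beta(z-y),y,z)$ is again independent, so we may iterate. Since $\beta$ generates the additive group of $\F p$, we get
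\begin{equation}\label{eq:triple}
v+\mu(z-y)\in\acl(v,y,z)\qquad\text{for all $\mu\in\F p$ and all independent $v,y,z$.}
\end{equation}

Finally, let $\mu\neq0$ and $u:=v+\mu(z-y)$. Applying \eqref{eq:triple} with coefficient $1$ to the independent triple $(y,v,u)$ gives
\[
y+\mu(z-y)=y+(u-v)\in\acl(y,v,u)\subseteq\acl(v,y,z).
\]
Deleting $v$ completes the proof.
\end{proof}

\section{Closed supergroups which fix the zero vector}\label{sect:fix0}

In this section we assume that $G$ fixes $\0$. For $v\neq\0$ we then have
\[
\acl(v)=\Gamma v\cup\{\0\}
\]
for a set $\Gamma\subseteq\F p^\times$ containing $1$. This set does not depend on $v$, because $\Aut(V)$ is transitive on the non-zero vectors. It is a subgroup of $\F p^\times$, since $\lambda,\mu\in\Gamma$ implies $\mu\lambda v\in\acl(\lambda v)\subseteq\acl(v)$. We call the sets $\Gamma v$ with $v\neq\0$ \emph{blocks}. They partition $V\setminus\{\0\}$ and are permuted by $G$.

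Let $P$ be the group of all permutations of $V$ which map every one-dimensional subspace onto itself, and put $G^*:=G\cap P$. This is a closed group normalized by $\Aut(V)$. We first write $G$ as the product of $G^*$ and a known group, and then determine $G^*$.

\subsection{The case where $G$ is not degenerate}

\begin{proposition}\label{prop:nondeg}
If $G$ is not degenerate, then $G=G^*\Aut(V)$.
\end{proposition}

\begin{proof}
Let $x,y$ be independent. By Lemma~\ref{lem:line}, the set $\acl(x,y)$ contains $\Aff(x,y)\cup\{\0\}$, so it has more than $p$ elements. If there were some $\lambda\in\F p^\times\setminus\Gamma$, then by Lemma~\ref{lem:acl}\,(2) an element of $G$ would map $(x,\lambda x)$ to an independent pair. This is impossible, as $\acl(x,\lambda x)\subseteq\spn x$ has at most $p$ elements. Hence $\Gamma=\F p^\times$, that is, $\acl(v)=\spn v$ for all $v$.

For $\alpha,\beta\neq0$ we now have
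\[
\alpha x+\beta y\in\Aff(2\alpha x,2\beta y)\subseteq\acl(2\alpha x,2\beta y)\subseteq\acl(x,y),
\]
so $\acl(x,y)=\spn{x,y}$. Therefore each $g\in G$ permutes the one-dimensional as well as the two-dimensional subspaces. By Theorem~\ref{thm:fund}\,(1) there is $\varphi\in\Aut(V)$ with $g\varphi^{-1}\in G^*$.
\end{proof}

\subsection{The case where $G$ is degenerate}

In this case one block can be moved without disturbing finitely many others.

\begin{lemma}\label{lem:move}
Assume that $G$ is degenerate. Let $S$ be a finite union of blocks, and let $x,y\notin S$ be non-zero. Then there is $g\in G_S$ with $(\lambda x)^g=\lambda y$ for all $\lambda\in\Gamma$.
\end{lemma}

\begin{proof}
Choose $\varphi\in\Aut(V)$ which maps $x$ to $y$ and is the identity on a complement of $\spn{x,y}$. The set $T:=S\cup S^{\varphi^{-1}}$ is a finite union of blocks, so $\acl(T)=T\cup\{\0\}$. This set does not contain $x$. Pick $z\notin\acl(T)$ fixed by $\varphi$. By Lemma~\ref{lem:acl}\,(1) there is $t\in G_T$ with $x^t=z$. Put
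\[
g:=t\varphi^{-1}t^{-1}\varphi .
\]
Since $t$ fixes $S$ and $S^{\varphi^{-1}}$ pointwise, $g\in G_S$. Moreover, $t$ maps $\Gamma x$ onto $\Gamma z$, where $\varphi$ is the identity. So $t\varphi^{-1}t^{-1}$ is the identity on $\Gamma x$, and $g$ agrees with $\varphi$ there.
\end{proof}

Let $C(\Gamma)$ be the group of all permutations $\pi$ of $V$ which fix $\0$ and satisfy $(\lambda v)^\pi=\lambda v^\pi$ for all $\lambda\in\Gamma$ and $v\in V$. By choosing a representative in each block one sees that $C(\Gamma)$ induces every permutation of the blocks.

\begin{proposition}\label{prop:deg}
If $G$ is degenerate, then $G=G^*C(\Gamma)$.
\end{proposition}

\begin{proof}
Let $\pi\in C(\Gamma)$, and let $x_1,\dots,x_n$ lie in distinct blocks. Choose $u_1,\dots,u_n$ in distinct blocks which contain none of the vectors $x_i$ and $x_i^\pi$. Pass from $(x_1,\dots,x_n)$ to $(u_1,\dots,u_n)$, and then to $(x_1^\pi,\dots,x_n^\pi)$, changing one entry at a time. At each step apply Lemma~\ref{lem:move}, with $S$ the union of the blocks of the other entries. The product of the resulting $2n$ elements of $G$ agrees with $\pi$ on $\Gamma x_1\cup\dots\cup\Gamma x_n$. As $G$ is closed, $C(\Gamma)\leq G$.

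Given $g\in G$, take $\pi\in C(\Gamma)$ which permutes the blocks as $g$ does. Then $g\pi^{-1}\in G^*$.
\end{proof}

\subsection{The possibilities for $G^*$}

For $k\in P$ and $v\neq\0$ we record the action of $k$ on $\spn v$ by the permutation $\sigma(k,v)\in\Sym(\F p^\times)$ defined by $(\lambda v)^k=\lambda^{\sigma(k,v)}v$. For $k,l\in P$ and $\varphi\in\Aut(V)$ the definition gives
\begin{equation}\label{eq:sigma}
\sigma(kl,v)=\sigma(k,v)\,\sigma(l,v),\qquad \sigma(\varphi k\varphi^{-1},v)=\sigma(k,v^\varphi).
\end{equation}

\begin{definition}
For $v\neq\0$ we set
\[
H:=\{\sigma(k,v):k\in G^*\},\qquad N:=\{\sigma(k,v):k\in G^*\text{ is the identity outside }\spn v\}.
\]
\end{definition}

By \eqref{eq:sigma} these are subgroups of $\Sym(\F p^\times)$ which do not depend on $v$. The elements of $G^*$ which are the identity outside $\spn v$ form a normal subgroup of $G^*$, so $N\lhd H$. We are going to show that $N$ and $H$ determine $G^*$. The key is the following lemma.

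\begin{lemma}\label{lem:coprime}
Let $k\in G^*$, and let $E\leq U$ be finite subspaces of $V$. Then there is $l\in G^*$ which agrees with $k$ on $E$ and satisfies
\[
\sigma(l,u+e)=\sigma(l,u)\qquad\text{for all $u\in U\setminus E$ and $e\in E$.}
\]
\end{lemma}

\begin{proof}
The set $X:=\{\,l|_U : l\in G^*,\ l|_E=k|_E\}$ is a coset of a subgroup of $P|_U$, and $P|_U$ is a finite direct power of $\Sym(\F p^\times)$. Hence $|X|$ divides a power of $(p-1)!$, and is not divisible by $p$.

Let $A$ be the group of those automorphisms of $U$ which induce the identity on both $E$ and $U/E$. It is isomorphic to $\Hom(U/E,E)$, so it is a $p$-group, and its orbits on $U\setminus E$ are the cosets $u+E$. The elements of $A$ fix $E$ pointwise and extend to automorphisms of $V$, so $A$ acts on $X$ by conjugation. As $p\nmid|X|$, this action has a fixed point $l|_U$. By \eqref{eq:sigma}, the function $u\mapsto\sigma(l,u)$ is constant on each orbit of $A$ on $U\setminus E$.
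\end{proof}

\begin{lemma}\label{lem:kernel}
The group $G^*$ is equal to
\[
K(N,H):=\{k\in P:\text{all $\sigma(k,v)$ with $v\neq\0$ lie in a single coset of $N$ in $H$}\}.
\]
\end{lemma}

\begin{proof}
Let $k\in G^*$ and $v,w\neq\0$. Let $\delta\in P$ be the identity outside $\spn v$ and satisfy $\sigma(\delta,v)=\sigma(k,v)\sigma(k,w)^{-1}$. For the inclusion $G^*\subseteq K(N,H)$ we have to show that $\delta\in G^*$. Since $G^*$ is closed, it suffices to find an element of $G^*$ which agrees with $\delta$ on a given finite subspace $D=\spn v\oplus D'$.

Put $E:=\spn{v,w}$, and choose a subspace $W$ with $W\cap E=\{\0\}$ and $\dim W=\dim D'$. Let $l$ be given by Lemma~\ref{lem:coprime} for $U:=E\oplus W$. Choose $\varphi,\psi\in\Aut(V)$ which restrict to the same isomorphism $D'\to W$ and satisfy $v^\varphi=v$ and $v^\psi=w$. By \eqref{eq:sigma}, the element $h:=(\varphi l\varphi^{-1})(\psi l\psi^{-1})^{-1}$ of $G^*$ satisfies
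\[
\sigma(h,u)=\sigma(l,u^\varphi)\,\sigma(l,u^\psi)^{-1}\qquad\text{for all }u\neq\0 .
\]
For $u=v$ this is $\sigma(k,v)\sigma(k,w)^{-1}$, since $l$ agrees with $k$ on $E$. For $u\in D\setminus\spn v$ it is the identity, since $u^\varphi\in U\setminus E$ and $u^\psi-u^\varphi\in E$. Thus $h$ agrees with $\delta$ on $D$.

Conversely, let $k\in K(N,H)$. Choose $l\in G^*$ with $\sigma(l,v)=\sigma(k,v)$ for one vector $v\neq\0$. We have just shown that $l\in K(N,H)$, so $\sigma(kl^{-1},u)\in N$ for all $u\neq\0$. Hence, for each such $u$, the group $G^*$ contains the permutation which agrees with $kl^{-1}$ on $\spn u$ and is the identity elsewhere. On any finite set, $kl^{-1}$ agrees with a finite product of these permutations. So $kl^{-1}\in G^*$, and $k\in G^*$.
\end{proof}

Propositions~\ref{prop:nondeg} and~\ref{prop:deg} and Lemma~\ref{lem:kernel} combine to the following.

\begin{proposition}\label{prop:fix0}
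If $G$ fixes $\0$, then $G=K(N,H)\Aut(V)$ or $G=K(N,H)\,C(\Gamma)$ for some $N\lhd H\leq\Sym(\F p^\times)$ and $\Gamma\leq\F p^\times$.
\end{proposition}

\section{Closed supergroups which move the zero vector}\label{sect:move0}

The remaining groups are determined directly by Lemma~\ref{lem:line}.

\begin{proposition}\label{prop:move0}
If $G$ does not fix $\0$, then $G=\Sym(V)$ or $G=\AGL(V)$.
\end{proposition}

\begin{proof}
Since $\Aut(V)$ fixes $\0$ and is transitive on the other vectors, $G$ is $2$-transitive.

Suppose that $G$ is degenerate. From $\acl(\0)=\{\0\}$ and transitivity we get $\acl(v)=\{v\}$ for all $v$, and hence $\acl(S)=S$ for all finite $S$. By Lemma~\ref{lem:acl}\,(1), each $G_S$ is transitive on $V\setminus S$. So $G$ is $n$-transitive for every $n$, and being closed it equals $\Sym(V)$.

Suppose that $G$ is not degenerate. All sets $\acl(x,y)$ with $x\neq y$ have the same size. This size is at most $p$, because $\acl(\0,y)\subseteq\spn y$. By Lemma~\ref{lem:line} it is exactly $p$, and $\acl(x,y)=\Aff(x,y)$ for independent $x,y$. The same equality holds for distinct dependent $x,y$, since then $\acl(x,y)\subseteq\spn{x,y}=\Aff(x,y)$. Hence $G$ permutes the affine lines, and $G\leq\AGL(V)$ by Theorem~\ref{thm:fund}\,(2). As $G$ is transitive and contains the stabilizer $\Aut(V)$ of $\0$ in $\AGL(V)$, the two groups are equal.
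\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:fix0} and~\ref{prop:move0}, every closed supergroup of $\Aut(V)$ has one of the forms in Table~\ref{tab:summary}. There are only finitely many choices for $\Gamma$, $N$ and $H$.
\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
 & $G$ degenerate & $G$ not degenerate\\ \hline
$G$ fixes $\0$ & $K(N,H)\,C(\Gamma)$ & $K(N,H)\Aut(V)$\\
$G$ moves $\0$ & $\Sym(V)$ & $\AGL(V)$
\end{tabular}
\medskip
\caption{The closed supergroups of $\Aut(V)$.}
\label{tab:summary}
\end{table}

\begin{remark}
Over a field of order $q$, the proof of Lemma~\ref{lem:coprime} requires that the characteristic not divide $(q-1)!$. Without this the theorem itself can fail, as a variant of the parity construction in~\cite{BCS} shows. Let $V$ have countably infinite dimension over $\F q$, where $q=2^n\geq4$, and define $P$ as before. For $d\geq1$, let $K_d$ consist of those $k\in P$ which induce an even permutation on every $d$-dimensional subspace. This group is compact and normalized by $\Aut(V)$, so $G_d:=K_d\Aut(V)$ is a closed group. The elements of $P\cap\Aut(V)$ are scalars and have odd order, whence $G_d\cap P=K_d$.

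Now let $W$ be a subspace of finite codimension $c$, and let $k\in P$ be the identity on $W$ and a transposition on each one-dimensional subspace not contained in $W$. Every non-zero finite subspace has an odd number of one-dimensional subspaces. So $k$ is even on a non-zero finite subspace $U$ if and only if $U\cap W\neq\{\0\}$, and therefore $k\in K_d$ if and only if $d>c$. Thus the groups $G_d$ are pairwise distinct.
\end{remark}

\end{document}
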